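\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citingtheorem}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}^3}
\newcommand{\shc}{\mathrm{sc}}
\newcommand{\bsc}{\mathrm{bsc}}
\newcommand{\smc}{\mathrm{smc}}
\newcommand{\slp}{\mathrm{sl}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Voct}{V_{\mathrm{oct}}}
\newcommand{\Vtet}{V_{\mathrm{tet}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}

\title[Minimal shadows and stable map complexity]
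{Minimal shadows and stable map complexity of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishikawa and Koda proved that the stable map complexity of a 3-manifold
equals its branched shadow complexity, and asked whether it also equals the
ordinary shadow complexity. We show that it does not. The main tool is a local
criterion for minimality: a special shadow whose slopes are all longer than a
universal constant has the least possible number of vertices, however large
it is. If no region is a monogon or a bigon, it is the only minimal special
shadow, and the difference between the two complexities is, up to a universal
factor, the number of vertices that must be deleted to make it branchable.
Consequently the two complexities generically differ by a definite factor,
and the stable map complexity is NP-hard to approximate within some constant
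factor.
\end{abstract}

\maketitle

\noindent{\small\textbf{2020 Mathematics Subject Classification}: 57R45; 57K31, 57K32, 68Q17

\noindent\textbf{Keywords}: stable map; complexity; branched shadow; hyperbolic volume}

\section*{Introduction}

One way to measure a manifold is to ask how few singularities a generic map
from it to a Euclidean space can have. A stable map from a closed orientable
3-manifold $M$ to $\R^2$ has only folds and cusps, and by Levine \cite{Lev65}
the cusps can be removed. The most degenerate fibers that remain are the
finitely many connected ones passing through two indefinite fold points. They
come in two types, called $\mathrm{II}^2$ and $\mathrm{II}^3$. Saeki
\cite{Sae96}, extending work of Burlet--de Rham \cite{BR74}, proved that they
can be avoided precisely when $M$ is a graph manifold. Costantino--Thurston
\cite{CT08} and Gromov \cite{Gro09} bounded their number from below by a
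multiple of the Gromov norm. Ishikawa--Koda \cite{IK17} defined the
\emph{stable map complexity} $\smc(M)$ as the minimum of
$|\mathrm{II}^2|+2|\mathrm{II}^3|$ over all stable maps without cusps.

A second measure comes from Turaev's \emph{shadows} \cite{Tur94}, which are
2-dimensional spines of 4-manifolds bounded by $M$. The \emph{shadow
complexity} $\shc(M)$ is the minimum of the number $c(P)$ of vertices over all
shadows $P$ of $M$. Restricting to shadows that admit a \emph{branching}, a
suitable orientation of the regions, gives the \emph{branched shadow
complexity} $\bsc(M)$. The main theorem of \cite{IK17} is the equality
$\smc(M)=\bsc(M)$. That paper leaves open whether $\bsc(M)=\shc(M)$
\cite[Remark~1.2]{IK17}, and gives the following evidence for it. To each
region of a special shadow $P$ one attaches a \emph{slope length}, computed
from its gleam and its number of sides. Let $\slp(P)$ be the smallest slope
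length. If $P$ is branched and $\slp(P)>2\pi\sqrt{2c(P)}$, then all three
complexities equal $c(P)$ \cite[Theorem~5.2]{IK17}.

The proof of that result compares $\vol(M)$ with $2\Voct\,c(P)$, where
$\Voct=3.66\ldots$ is the volume of the regular ideal octahedron. It needs the
total volume lost in Dehn filling to be less than $2\Voct$, which is why the
required slope length grows with $c(P)$. Our first result shows that
minimality is in fact a local property.

\begin{citingtheorem}[Theorem \ref{thm:minimal}]
There is a constant $L$ with the following property. Let $P$ be a special
shadow of a closed oriented $3$-manifold $M$ with $\slp(P)\geqslant L$. Then
$M$ is hyperbolic and $\shc(M)=c(P)$. More generally, every map $f:N\to M$
from a closed oriented $3$-manifold satisfies
$\shc(N)\geqslant|\deg f|\,c(P)$.
\end{citingtheorem}

In particular $\smc(M)=c(P)$ if $P$ is also branched.

Suppose now that every region of $P$ has at least three sides. We prove that
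$P$ is then the only minimal special shadow of $M$, and that a shadow with $e$
extra vertices contains all but $O(e)$ of the vertices of $P$, joined in the
same way (Theorem~\ref{thm:stability}). This lets us estimate the stable map
complexity even when $P$ has no branching. Let $\fr(P)$ be the least number of
vertices whose deletion makes a neighborhood of the singular set of $P$
branchable.

\begin{citingtheorem}[Theorem \ref{thm:gap}]
There is a constant $K$ such that, if $P$ is a special shadow of $M$ with
$\slp(P)\geqslant L$ and every region has at least three sides, then
\[ K^{-1}\,\fr(P)\;\leqslant\;\smc(M)-\shc(M)\;\leqslant\;24\,\fr(P). \]
\end{citingtheorem}

This answers the question of Ishikawa and Koda in the negative. We give
explicit examples with $\shc(M)=8<\smc(M)$. Moreover, disagreement is the
generic situation.

\begin{citingtheorem}[Theorem \ref{thm:generic}]
There is $\kappa>0$ with the following property. Let $G$ be a connected simple
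$4$-valent graph with $n$ vertices. For all but a proportion $2e^{-n/20}$ of
the special polyhedra $P$ with singular set $G$, and for all gleams with
$\slp(P)\geqslant L$, the resulting $3$-manifold satisfies $\shc(M)=n$ and
$\smc(M)\geqslant(1+\kappa)n$.
\end{citingtheorem}

Finally, the difference between the two complexities is hard to compute.

\begin{citingtheorem}[Theorem \ref{thm:hard}]
There is $\kappa'>0$ such that, given a triangulated closed orientable
hyperbolic $3$-manifold $M$ and the number $n=\shc(M)$, it is NP-hard to
distinguish the case $\smc(M)=n$ from the case
$\smc(M)\geqslant(1+\kappa')n$.
\end{citingtheorem}

The proof of Theorem~\ref{thm:minimal} runs as follows. Each vertex of an
arbitrary shadow gives two ideal octahedra, which can be straightened in $M$.
If both are nearly regular, the loops passing through them force them to come
from the cusped manifold associated with $P$. We then replace the volume of $M$
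by a nearby measure of total mass exactly $2\Voct\,c(P)$. It gives mass exactly
$2\Voct$ to every such pair and definitely less to every other pair, so no
error accumulates.

Several ingredients are known. The octahedral decomposition is due to
Costantino--Thurston \cite{CT08}, and its horoballs were studied by
Costantino--Frigerio--Martelli--Petronio \cite{CFMP07}. Its deformations have
been used in work on quantum invariants, see Pandey--Wong \cite{PW23} and Shen
\cite{She26}; we prove in Section~\ref{sec:filling} the uniform statement that
we need. Straightening with ideal vertices is the method of Dunfield
\cite{Dun99} and Francaviglia \cite{Fra04}. Bounding combinatorial complexity
by hyperbolic volume goes back to Gromov and Thurston \cite{Gro82,Thu80} and to
Sleator--Tarjan--Thurston \cite{STT88}. Frigerio--Moraschini \cite{FM18}
obtained related bounds on mapping degrees for manifolds with geodesic
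boundary.

Two limitations should be stated. The constants $L$ and $K$ come from
compactness arguments and are not explicit, so \cite[Theorem~5.2]{IK17} remains
the practical tool for small shadows. Also, we do not decide whether $\shc(M)$
is bounded above by a linear function of the Gromov norm, a question that goes
back to \cite{CT08}.

Section~\ref{sec:prelim} recalls shadows and their octahedra.
Section~\ref{sec:filling} treats Dehn filling, and Section~\ref{sec:straight}
treats straightening. Minimality and uniqueness are proved in
Section~\ref{sec:minimal}, and the applications to stable maps in
Section~\ref{sec:smc}. Throughout, $M$ and $N$ are closed, connected and
oriented.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Shadows and branched shadows}

We use the terminology of \cite{IK17}, and cite that paper with the numbering
of its arXiv version. A \emph{shadow} of $N$ is a locally flat almost-special
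polyhedron $P$ in a compact oriented 4-manifold $W$ such that $W$ collapses
onto $P$ and $\partial W=N$. The collapse gives a projection $N\to P$. We write
$S(P)$ for the singular set and $V(P)$ for the set of true vertices. A
\emph{branching} is an orientation of the regions such that along no edge of
$S(P)$ do the three adjacent sheets induce the same direction.

\begin{theorem}[{Ishikawa--Koda \cite[Theorem~2.2]{IK17}}]
\label{thm:IK}
We have $\smc(N)=\bsc(N)$.
\end{theorem}

The proof of that theorem shows that boundary-vertices can be traded for the
same number of true vertices, keeping a branching if there is one. We therefore
consider only shadows without boundary-vertices, so that $c(P)=|V(P)|$.

At a vertex there are four half-edges and six germs of regions, one for each
pair of half-edges. We call these germs \emph{wings}. Each edge of $S(P)$ gives
a bijection between the three wings at one of its ends and the three at the
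other. The polyhedron $P$ is \emph{special} if it has no boundary, $S(P)$ is a
connected 4-valent graph, and all regions are disks. Any connected 4-valent
graph with such bijections determines a special polyhedron.

By Turaev \cite{Tur94}, a special polyhedron becomes a shadow once each region
$R$ is given a \emph{gleam} $g(R)$. The gleam is an arbitrary element of
$\mathbb{Z}$ or of $\mathbb{Z}+\frac12$, the choice between the two being
dictated by the polyhedron. Let $k(R)$ be the number of wings belonging to $R$,
that is, its number of sides, and set
\[ \slp(R)=\sqrt{(2g(R))^2+k(R)^2},\qquad \slp(P)=\min_R\slp(R). \]

\begin{definition}
Let $P$ be special. A set $A\subset V(P)$ is \emph{branchable} if the wings at
the vertices of $A$ can be oriented so that
\begin{itemize}
\item at each half-edge, the three wings do not all induce the same direction; and
\item along each edge with both ends in $A$, corresponding wings are oriented coherently.
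\end{itemize}
The \emph{frustration} $\fr(P)$ is the minimum of $|V(P)\setminus A|$ over all
branchable sets $A$.
\end{definition}

Since the regions are disks, $P$ admits a branching if and only if $\fr(P)=0$.

\subsection{Blocks and octahedra}

Color the faces of a regular ideal octahedron black and white, with adjacent
faces colored differently. The \emph{block} $B=O^+\cup O^-$ is the double of
the octahedron along its black faces, with a fixed orientation. Its fundamental
group is free of rank three. Its boundary consists of four thrice-punctured
spheres, and it has six cusps, one for each pair of spheres. Thus spheres and
cusps correspond to the half-edges and wings at a vertex.

The \emph{standard horoballs} of a regular ideal octahedron are the six
horoballs that cut out unit squares. Two of them are tangent when their centers
span an edge, and are disjoint otherwise. They give each cusp of $B$ an annular
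cross-section of circumference $2$ and height $1$. The core of this annulus,
which crosses the black faces, is called a \emph{fiber}.

For a shadow $P$ of $N$, consider the components of $S(P)$ that contain a
vertex. Let $X_P\subset N$ be the preimage of a regular neighborhood of their
union. We do not distinguish $X_P$ from its interior. The following is
contained in \cite[Section~3]{CT08} and \cite[Lemma~5.3]{IK17}.

\begin{proposition}
\label{prop:blocks}
\begin{enumerate}
\item The manifold $X_P$ is obtained from one block for each vertex, by gluing
the spheres as prescribed by the edges of $S(P)$ and their bijections. The
closure of $N\setminus X_P$ is a graph manifold.
\item If $P$ is special, then $X_P$ has one cusp for each region $R$, whose
cross-section $T_R$ is a cyclic stack of $k(R)$ annuli. The manifold $N$ is the
Dehn filling of $X_P$ along slopes $s_R\subset T_R$. In suitably oriented
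Euclidean coordinates, $\pi_1(T_R)$ is the lattice generated by the fiber
$(2,0)$ and by $s_R=(2g(R),k(R))$.
\end{enumerate}
\end{proposition}

Let $\T$ be the tessellation of $\Hyp$ by regular ideal octahedra, which we
call \emph{tiles}. Let $\G$ be its group of orientation-preserving symmetries,
a discrete group of finite covolume. For special $P$ we write
$X_P=\Hyp/\Gamma_0$ with $\Gamma_0\subset\G$.

Let $\mathcal V$ be the set of ideal vertices of the universal cover
$\widetilde B$. For $a\in\mathcal V$, let $p_a$ generate its stabilizer in
$\pi_1(B)$. Fix adjacent lifts of $O^+$ and $O^-$, denoted by the same letters.

\begin{definition}
A \emph{block map} is a pair $\beta=(\sigma,\theta)$, where
$\sigma:\pi_1(B)\to\mathrm{Isom}^+(\Hyp)$ is a homomorphism and
$\theta:\mathcal V\to\partial\Hyp$ is $\sigma$-equivariant. It is \emph{in} a
group $\Gamma$ if the image of $\sigma$ lies in $\Gamma$. It is \emph{regular}
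if it comes from an orientation-preserving isometric embedding
$\widetilde B\to\Hyp$.
\end{definition}

Convergence of block maps means pointwise convergence. We write
$\theta(O^\pm)$ for the convex hull of the images of the vertices of $O^\pm$.

\section{Dehn filling along long slopes}
\label{sec:filling}

The shapes of ideal octahedra near the regular one form a complex 3-manifold.
Each edge $e$ has a \emph{complex angle} $\zeta_e$, the logarithm of the usual
shape parameter at $e$ of the tetrahedron spanned by the two faces containing
$e$. It is holomorphic in the shape, and its imaginary part is the dihedral
angle.

Any pair of such shapes for $O^+$ and $O^-$ gives a hyperbolic structure on
$B$, since all twelve edges lie in $\partial B$. The link of each cusp is then
an annulus with a similarity structure. Its oriented fiber has a
\emph{log-holonomy}, the logarithm of the linear part of its holonomy, which
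vanishes for the regular shapes.

For an edge $e$ put $t_e=\zeta_e^++\zeta_e^--\pi i$. Let $Q$ be a boundary
sphere with cusps $a,b,c$. The link of $a$ has a boundary circle on $Q$, with
two corners. With the boundary orientation, its log-holonomy is
\begin{equation}
\label{eq:hol}
u_{Q,a}=-(t_{ab}+t_{ac}).
\end{equation}
The three equations \eqref{eq:hol} for $Q$ can be solved for
$t_{ab},t_{bc},t_{ca}$. So every $t_e$ is a linear function of the six
log-holonomies.

\begin{lemma}
\label{lem:shapes}
The six log-holonomies are holomorphic coordinates on the space of pairs of
shapes, near the regular pair.
\end{lemma}

\begin{proof}
We first check that a first-order deformation of the regular octahedron that
preserves all dihedral angles is trivial. Put the vertices at $0$, $\infty$ and
$z_j=i^j$. The dihedral angle at the edge $z_jz_{j+1}$ is $\arg(z_{j+1}/z_j)$.
After a rotation we therefore have $\dot z_j=r_jz_j$ with $r_j$ real. The side
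$z_{j+1}-z_j$ turns at the rate $(r_j-r_{j+1})/2$. These four rates are equal,
because the angles at the edges through $\infty$ are preserved, and their sum
is zero. So all $r_j$ are equal, and the deformation is a dilation.

Hence $d\zeta^+$ is injective, and its image $E\subset\C^{12}$ contains no
nonzero real vector. It follows that $E\cap\overline E=0$. Taking the mirror
image replaces $\zeta_e$ by $-\overline{\zeta_e}$, so the image of $d\zeta^-$
is $\overline E$. If the log-holonomies vanish to first order, then so do all
$t_e$. Then $d\zeta^+=-d\zeta^-$ lies in $E\cap\overline E=0$. The inverse
function theorem completes the proof.
\end{proof}

\begin{proposition}
\label{prop:filling}
There is $L_0$ with the following property. If $P$ is a special shadow of $M$
with $\slp(P)\geqslant L_0$, then $M$ is hyperbolic, the cores of the filling
solid tori are geodesics, and their complement is a union of convex ideal
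octahedra glued in the same pattern as in $X_P$. As $\slp(P)\to\infty$, the
shapes of all these octahedra tend to the regular shape, uniformly in $P$.
\end{proposition}

\begin{proof}
Orient the fiber of each $T_R$, and let $u=(u_R)$ be a vector with small
entries. By Lemma~\ref{lem:shapes}, each block has a shape for which every
fiber lying in $T_R$ has log-holonomy $u_R$. When two spheres are glued, their
link circles are identified with opposite orientations. By \eqref{eq:hol} the
two values of $t_e$ are then opposite, so the complex angles around each edge
add up to $2\pi i$. We obtain a hyperbolic structure on $X_P$.

Develop an annulus of $T_R$ so that one corner lies at $0$ and the holonomy of
the fiber is $z\mapsto e^{u_R}z+1$. To an oriented side $[z_0,z_1]$ of one of
its two quadrilaterals assign
\[ \tau=\frac1{u_R}\log\frac{1+(e^{u_R}-1)z_1}{1+(e^{u_R}-1)z_0}, \]
which means $z_1-z_0$ when $u_R=0$. This is a holomorphic function of the six
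parameters of the block. For $u_R\ne0$, the number $u_R\tau$ is the increment
of $\log(z-z_*)$, where $z_*$ is the fixed point of the holonomy. Hence $\tau$
is a well-defined cellular cocycle on $T_R$, it equals $1$ on the fiber, and a
closed curve $\alpha$ has log-holonomy $u_R\,\tau(\alpha)$.

At $u=0$ we have $\tau(s_R)=g(R)+ik(R)/2$, which has modulus $\slp(R)/2$. Up to
a multiple of the fiber, $s_R$ is a path of at most $k(R)+1$ sides. So for a
universal constant $C$,
\[ \bigl|\tau(s_R)-g(R)-ik(R)/2\bigr|\leqslant C\,k(R)\,\|u\|_\infty . \]
Put $r=8\pi/\slp(P)$, and take $L_0$ so large that $Cr\leqslant1/4$ and
Lemma~\ref{lem:shapes} applies for $\|u\|_\infty\leqslant r$. On this polydisk
we have $|\tau(s_R)|\geqslant\slp(R)/4$ and $\mathrm{Im}\,\tau(s_R)>0$. The
continuous map $u\mapsto(2\pi i/\tau(s_R))_R$ therefore takes the polydisk to
itself, and it has a fixed point by Brouwer's theorem.

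At the fixed point, each $s_R$ has log-holonomy $2\pi i$ and each $u_R$ has
nonzero real part. By Thurston \cite[Chapter~4]{Thu80}, the metric completion
is a hyperbolic structure on the Dehn filling $M$ in which the cores are
geodesics. The last assertion holds because $\|u\|_\infty\leqslant r$.
\end{proof}

From now on $\slp(P)\geqslant L_0$ and $M=\Hyp/\Gamma$. The structure just
constructed has a surjective holonomy $\rho:\Gamma_0\to\Gamma$. Its developing
map gives a $\rho$-equivariant map $\xi$ from the vertices of $\T$ to
$\partial\Hyp$. For a tile $t$, we call $\xi(t)$ a \emph{deformed tile}. The
deformed tiles are the lifts of the octahedra of $M$, so two of them either
coincide or have disjoint interiors.

For a vertex $a$ of $\T$, the image under $\rho$ of its stabilizer translates
along a lift of a core, and $\xi(a)$ is an endpoint of this line. We orient
each core so that these are the forward endpoints. All other closed geodesics
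of $M$ are oriented arbitrarily.

For each tile $t$ choose an orientation-preserving isometry $I_t$ that agrees
with $\xi$ on the three vertices of some face of $t$. Make the choices so that
$I_{\gamma t}=\rho(\gamma)I_t\gamma^{-1}$ for $\gamma\in\Gamma_0$. The image
under $I_t$ of the center of $t$ is called the \emph{center} of $\xi(t)$.

We will often argue with a sequence $P_j$ such that $\slp(P_j)\to\infty$, in
which a tile has been chosen for each $j$. Conjugating $\Gamma_{0,j}$ in $\G$
and $\Gamma_j$ in $\mathrm{Isom}^+(\Hyp)$, we may assume that the chosen tile
is a fixed tile $t$ and that $I_t$ is the identity. We then say that the
sequence is \emph{based at} that tile.

\begin{lemma}
\label{lem:local}
For a sequence based at $t$ the following hold.
\begin{enumerate}
\item We have $\xi_j(a)\to a$ for every vertex $a$, and $I_{t'}\to\mathrm{id}$
for every tile $t'$. If $\gamma\in\G$ lies in every $\Gamma_{0,j}$, then
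$\rho_j(\gamma)\to\gamma$.
\item For every open ball there is a finite set $F$ of tiles such that, for
large $j$, every deformed tile meeting the ball is $\xi_j(t')$ for some
$t'\in F$.
\item Every bounded sequence $\gamma_j\in\Gamma_j$ has a subsequence of the form
$\rho_j(\gamma)$, for a fixed $\gamma\in\G$ lying in $\Gamma_{0,j}$. In
particular, if $\gamma_j\to\mathrm{id}$, then $\gamma_j=\mathrm{id}$ for large
$j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every tile is reached from $t$ by crossing finitely many faces, and all
shapes tend to the regular one.

(2) Choose $F$ so that the closed ball lies in the interior of the union of its
tiles. For large $j$ the boundary of the chain $\sum_{t'\in F}\xi_j(t')$ misses
the ball, and the chain covers the ball once. No other deformed tile can then
meet the ball.

(3) By (2), $\gamma_j\xi_j(t)=\xi_j(t')$ with $t'$ in a fixed finite set. The
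tiles $t$ and $t'$ give the same octahedron of $M_j$, so $t'=\gamma t$ for some
$\gamma\in\Gamma_{0,j}$. There are only finitely many possibilities for
$\gamma$ in $\G$. The element $\gamma_j^{-1}\rho_j(\gamma)$ preserves
$\xi_j(t)$, and hence is trivial because $\Gamma_j$ is torsion-free. The last
assertion follows from (1).
\end{proof}

We say that isometries $\gamma_j$ \emph{tend to the identity at} points $x_j$
if $h_j^{-1}\gamma_jh_j\to\mathrm{id}$, where $h_j$ is an isometry taking a
fixed point of $\Hyp$ to $x_j$. This does not depend on the choice of $h_j$,
and is unaffected by moving the $x_j$ a bounded distance.

\begin{lemma}
\label{lem:ends}
Suppose that block maps $(\sigma_j,\theta_j)$ converge to a regular block map,
and that $x_j\in\theta_j(O^\pm)$ leave every compact set. Then, along a
subsequence, there is $a\in\mathcal V$ such that the isometries
$\sigma_j(p_a)$ are nontrivial and tend to the identity at $x_j$.
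\end{lemma}

\begin{proof}
We may assume that $x_j$ converges to the limit of $\theta_j(a)$ for a vertex
$a$, and that $\theta_j(a)=\infty$ in the upper half-space. Then
$\sigma_j(p_a)$ is $z\mapsto e^{u_j}z+b_j$ with $u_j\to0$ and $b_j\to b\ne0$.
Also $x_j=(z_j,y_j)$ with $z_j$ bounded and $y_j\to\infty$. Conjugating by
$z\mapsto z_j+y_jz$ gives $z\mapsto e^{u_j}z+((e^{u_j}-1)z_j+b_j)/y_j$, which
tends to the identity.
\end{proof}

\section{Straightening of shadows}
\label{sec:straight}

Divide each of $O^+$ and $O^-$ into four oriented tetrahedra around a fixed
diagonal. A block map $\beta=(\sigma,\theta)$ takes these to eight ideal
tetrahedra in $\Hyp$, possibly degenerate. Let $w_\beta$ be the sum of their
characteristic functions, with signs given by their orientations. Let
$v(\beta)$ be the total volume of the positively oriented ones.

Suppose that $\beta$ is in $\Gamma$. For a bounded measurable function $\chi$
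on $M$, with lift $\tilde\chi$ to $\Hyp$, put
\[ \langle\chi,\beta\rangle=\int_{\Hyp}\tilde\chi\,w_\beta . \]
If $\chi\geqslant0$, then
\begin{equation}
\label{eq:mass}
\langle\chi,\beta\rangle\leqslant v(\beta)\sup\chi .
\end{equation}

\begin{lemma}
\label{lem:volume}
We have $v(\beta)\leqslant2\Voct$. If $v(\beta_j)\to2\Voct$, then suitable
conjugates of the $\beta_j$ converge to a regular block map.
\end{lemma}

\begin{proof}
Consider one octahedron. If at most three of its tetrahedra are positive, it
contributes at most $3\Vtet<\Voct$, where $\Vtet=1.01\ldots$ is the volume of
the regular ideal tetrahedron. If all four are positive, their dihedral angles
$\alpha_1,\dots,\alpha_4$ at the diagonal lie in $(0,\pi)$. Their sum is a
multiple of $2\pi$, and hence equals $2\pi$.

An ideal tetrahedron with a dihedral angle $\alpha$ has volume at most
$2\Lambda(\alpha/2)$, where $\Lambda$ is the Lobachevsky function. The bound is
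attained when the other two angles are equal. Since $\Lambda$ is strictly
concave on $[0,\pi/2]$, the contribution is at most $8\Lambda(\pi/4)=\Voct$.
Equality requires all four tetrahedra to have angles $(\pi/2,\pi/4,\pi/4)$. By
compactness of the space of angles, near equality forces the octahedron to be
nearly regular. Finally, the shapes of the two octahedra determine the block
map continuously, up to conjugation.
\end{proof}

We call a block map in $\Gamma$ \emph{normalized} if $\theta(a)$ is the forward
endpoint of the axis of $\sigma(p_a)$ whenever $\sigma(p_a)$ is nontrivial.

\begin{proposition}
\label{prop:degree}
Let $P'$ be a shadow of $N$, and let $f:N\to M$ have degree $d$. For each
component of $X_{P'}$ there is an $f_*$-equivariant map from the ideal vertices
of its universal cover to $\partial\Hyp$, such that the resulting block maps
$\beta_v$, for $v\in V(P')$, are normalized and satisfy
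\begin{equation}
\label{eq:degree}
\sum_{v\in V(P')}\langle\chi,\beta_v\rangle=d\int_M\chi
\end{equation}
for every bounded measurable function $\chi$ on $M$.
\end{proposition}

\begin{proof}
Regard $X'=X_{P'}$ as compact, and let $Y$ be the closure of its complement.
Abelian subgroups of $\Gamma$ are cyclic. So after a homotopy, the restriction
of $f$ to each torus of $\partial X'$ factors through a closed geodesic. Let
$Z$ be the union of these geodesics. Since $H_3(M,Z)=H_3(M)$, the restrictions
of $f$ to $X'$ and to $Y$ have degrees $d_{X'}$ and $d_Y$, whose sum is $d$.

Straightening a relative fundamental cycle of $Y$ keeps its boundary in $Z$.
Hence $|d_Y|\,\vol(M)\leqslant\Vtet\,\|Y,\partial Y\|$. The simplicial volume
of a graph manifold is zero \cite{Gro82,Thu80}, so $d_Y=0$ and $d_{X'}=d$.

Each boundary plane $c$ of the universal cover of a component of $X'$ is mapped
by a lift of $f$ into an oriented line $A_c$, equivariantly. Let $\theta(c)$ be
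the forward endpoint of $A_c$. The resulting block maps are normalized.

The manifold $X'$ is a union of truncated tetrahedra, eight for each block.
Subdivide them barycentrically. In the universal cover, label each vertex $x$,
equivariantly, by a boundary plane $c(x)$ that meets the smallest cell
containing $x$. On each truncated tetrahedron the labels define a simplicial
map of degree one to the simplex spanned by its four boundary planes. So the
signed number of small simplices with four distinct labels is one.

Choose points $F_0(x)\in A_{c(x)}$ equivariantly. Let $F_s(x)$ be the point at
distance $s$ forward from $F_0(x)$ along $A_{c(x)}$, and extend $F_s$ by
geodesic simplices. This gives a map $(X',\partial X')\to(M,Z)$, which is
homotopic to $f$ as a map of pairs by the straight-line homotopy. Therefore
\[ d\int_M\chi=\sum_\Delta\pm\int_{F_s(\Delta)}\tilde\chi , \]
where $\Delta$ runs over lifts of the small simplices of $X'$.

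For fixed $\Delta$, all the $F_s(\Delta)$ lie in the convex hull of four rays,
which has finite volume. In the projective model they converge, as
$s\to\infty$, to the possibly degenerate simplex spanned by the four points
$\theta(c(x))$. Dominated convergence gives \eqref{eq:degree}.
\end{proof}

A regular block map $(\sigma,\theta)$ in $\Gamma_0$ takes $\mathcal V$ to
parabolic fixed points of $\Gamma_0$, that is, to vertices of $\T$. It thus
gives a block map $(\rho\sigma,\xi\theta)$ in $\Gamma$. We call block maps of
this form \emph{good}, and all other block maps in $\Gamma$ \emph{bad}. The
next lemma is the reason for working with blocks rather than single octahedra.

\begin{lemma}
\label{lem:recognition}
There are $\delta>0$ and $L_1\geqslant L_0$ such that, if
$\slp(P)\geqslant L_1$, every bad normalized block map $\beta$ satisfies
$v(\beta)\leqslant2\Voct-\delta$.
\end{lemma}

\begin{proof}
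Otherwise there are $P_j$ with $\slp(P_j)\to\infty$, and bad normalized block
maps $\beta_j=(\sigma_j,\theta_j)$ in $\Gamma_j$ with $v(\beta_j)\to2\Voct$. By
Lemma~\ref{lem:volume} we may conjugate so that $\beta_j$ converges to a
regular block map. Choose a bounded sequence of points $x_j$, each lying in a
deformed tile.

We claim that $x_j$ stays at bounded distance from the center of that deformed
tile. If not, apply Lemma~\ref{lem:ends} to the block containing it. We obtain
nontrivial elements $\gamma_j\in\Gamma_j$ tending to the identity. Let $g$ be
one of three free generators of $\pi_1(B)$. By J\o rgensen's inequality
\cite{Jor76}, for large $j$ the elements $\gamma_j$ and $\sigma_j(g)$ generate
an elementary group, which must be cyclic. So the image of $\sigma_j$ lies in
the cyclic stabilizer of the axis of $\gamma_j$. This is impossible, since the
limit of $\sigma_j$ has nonabelian image.

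We may therefore base the sequence at these tiles and still assume that
$\beta_j$ converges to a regular block map $(\sigma,\theta)$. For each
generator $g$, Lemma~\ref{lem:local}(3) gives, along a subsequence,
$\sigma_j(g)=\rho_j(\gamma_g)$ with $\gamma_g\in\Gamma_{0,j}$ fixed. By
Lemma~\ref{lem:local}(1) we have $\gamma_g=\sigma(g)$. Hence $(\sigma,\theta)$
is in $\Gamma_{0,j}$, and $\sigma_j=\rho_j\sigma$.

Let $a$ be a vertex of $O^+$. For large $j$ the element
$\sigma_j(p_a)=\rho_j(\sigma(p_a))$ is nontrivial. Since $\sigma(p_a)$ fixes
the vertex $\theta(a)$ of $\T$, the axis of $\sigma_j(p_a)$ is a lift of a core
with forward endpoint $\xi_j\theta(a)$. As $\beta_j$ is normalized,
$\theta_j(a)=\xi_j\theta(a)$. By equivariance $\theta_j=\xi_j\theta$. So
$\beta_j$ is good, a contradiction.
\end{proof}

\section{Minimal shadows}
\label{sec:minimal}

A good block map has volume close to $2\Voct$, but the small errors would add
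up over many vertices. We remove them by changing the measure. Fix $\delta$ as
in Lemma~\ref{lem:recognition}, and put $\eta=\delta/(4\Voct)$.

Let $\mathcal O$ be the set of all octahedra $\theta(O^\pm)$, where
$(\sigma,\theta)$ runs over the regular block maps in $\G$. It contains the
tiles.

\begin{lemma}
\label{lem:psi}
There are finitely many $\G$-conjugacy classes of regular block maps in $\G$.
There is a $\G$-invariant function $\psi:\Hyp\to[0,1+\eta]$ such that
\begin{enumerate}
\item the support of $\psi$ misses the faces of all members of $\mathcal O$,
and meets each member in a compact set; and
\item $\int_{O}\psi=\Voct$ for every $O\in\mathcal O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\sigma,\theta)$ be a regular block map in $\G$. The generators of the
nonelementary group $\sigma(\pi_1(B))$ move the center of $\theta(O^+)$ a fixed
distance. So this center cannot lie deep in a cusp of $\Hyp/\G$, and after
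conjugation it lies in a fixed compact set. Since $\G$ is discrete, there are
then finitely many possibilities for $\sigma$. Also $\sigma$ determines
$\theta$, because each $\sigma(p_a)$ is parabolic.

It follows that each member of $\mathcal O$ meets only finitely many others.
Indeed, deep in a cusp they are vertical prisms over squares, and these squares
form finitely many orbits under the cusp group.

Remove the faces of all members of $\mathcal O$. Call two of the remaining
points equivalent if they lie in the same members of $\mathcal O$, and call the
equivalence classes \emph{chambers}. Chambers are open, and each member of
$\mathcal O$ is a finite union of chambers up to measure zero. Choose compact
sets $K_c$ in the chambers $c$, $\G$-equivariantly, with
$\vol(c)\leqslant(1+\eta)\vol(K_c)$. Let $\psi$ equal $\vol(c)/\vol(K_c)$ on
$K_c$, and $0$ elsewhere.
\end{proof}

When $\slp(P)$ is large, $I_t$ takes the compact set
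$t\cap\mathrm{supp}\,\psi$ into the interior of $\xi(t)$ for every tile $t$.
Define a function $\chi_P$ on $M$ by requiring its lift to equal
$(\psi\,\mathbf 1_t)\circ I_t^{-1}$ on $\xi(t)$. Then
\begin{equation}
\label{eq:chi}
0\leqslant\chi_P\leqslant1+\eta,\qquad\int_M\chi_P=2\Voct\,c(P).
\end{equation}

\begin{lemma}
\label{lem:exact}
There is $L\geqslant L_1$ such that, if $\slp(P)\geqslant L$, then
$\langle\chi_P,\beta\rangle=2\Voct$ for every good block map $\beta$.
\end{lemma}

\begin{proof}
Suppose that this fails for a sequence $P_j$ with $\slp(P_j)\to\infty$. By
Lemma~\ref{lem:psi}, we may pass to a subsequence and base it so that the
offending block maps are $\beta_j=(\rho_j\sigma,\xi_j\theta)$, with
$(\sigma,\theta)$ fixed. By Lemma~\ref{lem:local}(1) they converge to
$(\sigma,\theta)$. Let $O$ be one of $\theta(O^\pm)$, and put $O_j=\xi_j(O)$.
For large $j$ this is a convex octahedron whose four tetrahedra are positive.
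It suffices to show that $\int_{O_j}\tilde\chi_j=\Voct$ for large $j$, where
$\chi_j=\chi_{P_j}$.

The sets $O_j\cap\mathrm{supp}\,\tilde\chi_j$ stay in a fixed ball. Otherwise
Lemma~\ref{lem:ends} gives points $x_j\in\mathrm{supp}\,\tilde\chi_j$ and
nontrivial elements of $\Gamma_j$ tending to the identity at $x_j$. But $x_j$
lies at bounded distance from the center of a deformed tile. Basing the
sequence at that tile, we contradict Lemma~\ref{lem:local}(3).

By Lemma~\ref{lem:local}, on any fixed ball $\tilde\chi_j$ is the sum of the
functions $(\psi\,\mathbf 1_{t'})\circ I_{t'}^{-1}$ over a fixed finite set of
tiles $t'$, and $I_{t'}\to\mathrm{id}$. The support of $\psi$ misses the faces
of $O$. So for large $j$, each of the finitely many sets $I_{t'}(K_c)$ involved
lies in $O_j$ if $c\subset O$, and misses $O_j$ otherwise. Hence
$\int_{O_j}\tilde\chi_j=\int_O\psi=\Voct$.
\end{proof}

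\begin{theorem}
\label{thm:minimal}
There is a constant $L$ with the following property. Let $P$ be a special
shadow of a closed oriented $3$-manifold $M$ with $\slp(P)\geqslant L$. Then
$M$ is hyperbolic and $\shc(M)=c(P)$. More generally, every map $f:N\to M$
from a closed oriented $3$-manifold satisfies
$\shc(N)\geqslant|\deg f|\,c(P)$.
\end{theorem}

\begin{proof}
Take $L$ from Lemma~\ref{lem:exact}. Then $M$ is hyperbolic by
Proposition~\ref{prop:filling}. Reversing the orientation of $N$ if necessary,
assume that $d=\deg f\geqslant0$. Let $P'$ be a shadow of $N$, with block maps
$\beta_v$ as in Proposition~\ref{prop:degree}. Call $v$ good or bad according
to $\beta_v$, and let $b$ be the number of bad vertices.

A good vertex has $\langle\chi_P,\beta_v\rangle=2\Voct$. By \eqref{eq:mass},
\eqref{eq:chi} and Lemma~\ref{lem:recognition}, a bad vertex has
\begin{equation}
\label{eq:bad}
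\langle\chi_P,\beta_v\rangle\leqslant(1+\eta)(2\Voct-\delta)\leqslant2\Voct(1-\eta).
\end{equation}
Substituting into \eqref{eq:degree} and dividing by $2\Voct$, we get
\begin{equation}
\label{eq:main}
c(P')\geqslant d\,c(P)+\eta\,b .
\end{equation}
This proves the inequality. Taking $f$ to be the identity gives
$\shc(M)=c(P)$.
\end{proof}

We now determine the shadows that are minimal or nearly so.

\begin{lemma}
\label{lem:horoball}
Suppose that $k(R)\geqslant3$ for every region $R$ of $P$. Then every regular
block map in $\Gamma_0$ is the lift of an isometry of $B$ onto a block of
$X_P$.
\end{lemma}

\begin{proof}
Let $(\sigma,\theta)$ be such a block map, and let $a$ be a vertex of $O^+$.
Two horoballs are centered at $\theta(a)$: the standard horoball $H_a$ of $\T$,
and the standard horoball $H'_a$ of the octahedron $\theta(O^+)$. The parabolic
$\sigma(p_a)$ has translation length $2$ on $\partial H'_a$. By
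Proposition~\ref{prop:blocks}(2), its translation length on $\partial H_a$ is
at least $2$, with equality only if it is a fiber of $X_P$. Hence
$H'_a\subset H_a$.

If $a$ and $a'$ span an edge, then $H'_a$ and $H'_{a'}$ are tangent, while
$H_a$ and $H_{a'}$ have disjoint interiors. It follows that $H'_a=H_a$ for all
$a$, and that every edge of $\theta(O^+)$ is an edge of $\T$. The link of
$\theta(O^+)$ at $\theta(a)$ is then a unit square whose corners are vertices
of the square tessellation of $\partial H_a$. So $\theta(O^+)$ is a tile.

Moreover $\sigma(p_a)$ is a fiber of $X_P$, so the black faces of
$\theta(O^+)$ are its black faces in $X_P$. Reflecting in these faces proves
the lemma.
\end{proof}

\begin{theorem}
\label{thm:stability}
There is a constant $K$ with the following property. Let $P$ be a special
shadow of $M$ with $\slp(P)\geqslant L$ and $k(R)\geqslant3$ for all $R$. Let
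$f:N\to M$ have degree one, and let $P'$ be a shadow of $N$ with
$c(P')=c(P)+e$.
\begin{enumerate}
\item There are a set $A\subset V(P)$ with $|V(P)\setminus A|\leqslant Ke$, and
an embedding into $P'$ of a regular neighborhood of the subgraph of $S(P)$
spanned by $A$.
\item If $e=0$, there is a block-preserving isometry $\phi:X_{P'}\to X_P$ such
that $f|_{X_{P'}}$ is homotopic to $\phi$ in $M$. If moreover $P'$ is special,
then $P'$ is isomorphic to $P$, gleams included.
\end{enumerate}
\end{theorem}

\begin{proof}
Keep the notation of the preceding theorem. By \eqref{eq:main} we have
$b\leqslant e/\eta$. By Lemma~\ref{lem:horoball}, each good vertex $v$ of $P'$
determines a vertex $\phi(v)$ of $P$ and an orientation-preserving isometry
between their blocks. The map $\beta_v$ takes the two octahedra of $v$ to the
corresponding deformed tiles.

If two good vertices are joined by an edge, these isometries agree on the
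common sphere. Indeed, two octahedra that share a face in the universal cover
of $X_{P'}$ are straightened to deformed tiles that share a face. Both are
positively oriented, so they lie on opposite sides of it.

Let $U$ be the set of vertices of $P$ that are not in the image of $\phi$.
Apply \eqref{eq:degree} to the function that equals $\chi_P$ on the deformed
blocks of $U$ and is zero elsewhere. Good vertices contribute nothing, and each
bad vertex contributes at most $2\Voct$, as in \eqref{eq:bad}. Hence
$|U|\leqslant b$. The number of vertices of $P$ with more than one preimage is
therefore at most
\[ (c(P')-b)-(c(P)-|U|)\leqslant e . \]

Let $A$ consist of the vertices of $P$ that have exactly one preimage, this
preimage having no bad neighbor. Then
\[ |V(P)\setminus A|\leqslant b+e+4b\leqslant Ke,\qquad K=1+5/\eta . \]
Consider an edge of $S(P)$ joining $\phi(v)\in A$ to $\phi(v')\in A$. The
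corresponding edge at $v$ leads to a good vertex with image $\phi(v')$, and
hence to $v'$. The bijections of wings along the two edges agree, since the
isometries agree on the common sphere. This proves (1).

If $e=0$, then $b=0$ and $A=V(P)$, so the isometries fit together to give
$\phi:X_{P'}\to X_P$. The homomorphisms $f_*$ and $\rho\phi_*$ are conjugate,
since they are holonomies of the same developed family of octahedra. As $M$ is
aspherical, the two maps are homotopic.

If $P'$ is special, then $\phi$ induces an isomorphism of polyhedra $P'\to P$.
Each filling slope of $P'$ is trivial in $N$, so its image under $\phi$ is
trivial in $M$. The kernel of $\pi_1(T_R)\to\Gamma$ is generated by $s_R$. So
$\phi$ takes filling slopes to filling slopes, and by
Proposition~\ref{prop:blocks}(2) it preserves the gleams.
\end{proof}

\begin{remark}
Theorem~\ref{thm:stability} also locates the singular fibers of optimal stable
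maps. Suppose that $P$ is branched, and consider a stable map $M\to\R^2$ that
realizes $\smc(M)$ with no fiber of type $\mathrm{II}^3$. Its Stein
factorization is a shadow whose vertices are the fibers of type
$\mathrm{II}^2$ \cite[Remark~2.3(1)]{IK17}. So neighborhoods of these fibers
are homotopic to the blocks of $P$, one for each block. The regular fibers in
these neighborhoods are homotopic to the core geodesics.
\end{remark}

\section{Shadow complexity and stable map complexity}
\label{sec:smc}

\begin{theorem}
\label{thm:gap}
If $P$ is a special shadow of $M$ with $\slp(P)\geqslant L$ and every region
has at least three sides, then
\[ K^{-1}\,\fr(P)\;\leqslant\;\smc(M)-\shc(M)\;\leqslant\;24\,\fr(P). \]
In particular, $\smc(M)=\shc(M)$ if and only if $P$ admits a branching.
\end{theorem}

\begin{proof}
We have $\shc(M)=c(P)$ by Theorem~\ref{thm:minimal}. By Theorem~\ref{thm:IK}
there is a branched shadow $P'$ of $M$ with $\smc(M)$ vertices. The set $A$
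given by Theorem~\ref{thm:stability}(1) is branchable, since we can pull back
the branching of $P'$. This proves the first inequality.

For the second, let $A$ be a branchable set that omits $r=\fr(P)$ vertices.
Orient the wings at the vertices of $A$ as in the definition. At each omitted
vertex, orient the wings in any way that satisfies the condition at its four
half-edges. The orientations then match along all but at most $4r$ edges.

Of the eight ways to direct three wings along an edge, six are allowed. Joining
two of them when they differ in one wing gives a hexagon. So along each
exceptional edge we can pass from the pattern at one end to the pattern at the
other through allowed patterns, by reversing one wing at a time at no more than
three points. This produces at most $12r$ reversal points on the boundaries of
the regions, an even number on each. Join them in pairs by at most $6r$
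disjoint arcs in the regions, and orient the complementary pieces so as to
induce the chosen directions.

Thicken each arc to a narrow band, and extend the band slightly across $S(P)$
into another sheet at each end. The boundary of the band is a simple closed
curve that crosses $S(P)$ four times. Attach an annulus to $P$ along each of
these curves. The result is again a shadow of $M$, being the shadow of a link
that projects to the curves \cite{Tur94,CT08}. It has at most $c(P)+24r$
vertices.

Orient the pieces of each band so that the orientation of $P$ jumps across only
one of its long sides. Orient the annulus so that it satisfies the branching
condition along that side. Along the other new edges, the two sheets of $P$
already induce opposite directions. Along the old edges, the patterns are
allowed by construction. So the new shadow is branched, and
Theorem~\ref{thm:IK} gives the second inequality.
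\end{proof}

Let $G$ be a connected 4-valent graph with $n$ vertices. There are $6^{2n}$
ways to choose the bijections of wings along its edges. In the next theorem,
proportions refer to these choices.

\begin{theorem}
\label{thm:generic}
There is $\kappa>0$ with the following property. Let $G$ be a connected simple
$4$-valent graph with $n$ vertices. For all but a proportion $2e^{-n/20}$ of
the special polyhedra $P$ with singular set $G$, and for all gleams with
$\slp(P)\geqslant L$, the resulting $3$-manifold satisfies $\shc(M)=n$ and
$\smc(M)\geqslant(1+\kappa)n$.
\end{theorem}

\begin{proof}
The boundary of a region is a closed path in $G$ without backtracking, so it
has at least three sides. By Theorems~\ref{thm:minimal} and~\ref{thm:gap}, with
$\kappa=1/(200K)$, it suffices to bound the probability that
$\fr(P)\leqslant n/200$. In that case some set $A$ omitting exactly
$r=\lfloor n/200\rfloor$ vertices is branchable.

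An allowed orientation of the wings at a vertex is a tournament on the four
half-edges with no source and no sink. There are $24$ of these. Direct each
half-edge as the majority of its three wings do. Then two half-edges point in
and two point out, and each of these six patterns comes from four tournaments.
Along an edge with both ends in $A$, coherence requires the two majority
directions to agree. When they do, coherence holds for two of the six
bijections.

Fix $A$. We count the ways to direct the edges meeting $A$ so that each vertex
of $A$ has two incoming and two outgoing edges. At most $4r$ edges leave $A$.
Once their directions are fixed, any two solutions differ on a mod~$2$ cycle of
$G$, and there are $2^{n+1}$ such cycles. At least $2n-4r$ edges have both ends
in $A$. Summing over $A$, the probability is at most
\[ \binom nr\,2^{4r}\,2^{n+1}\,4^n\,3^{-(2n-4r)}
=2\binom nr6^{4r}\Bigl(\frac89\Bigr)^n . \]
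Here $\binom nr6^{4r}\leqslant(200e\cdot6^4)^{n/200}<e^{0.0675n}$ and
$\log(9/8)>0.1177$. So the probability is at most $2e^{-n/20}$.
\end{proof}

A \emph{not-all-equal formula} is a list of clauses, each consisting of three
literals in distinct variables. A truth assignment satisfies a clause if its
three literals do not all have the same value.

\begin{lemma}
\label{lem:formula}
Let $\Phi$ be a not-all-equal formula with $m$ clauses. Suppose that its
incidence graph is connected, and that each variable occurs in at least $2$ and
at most $D$ clauses. One can construct in polynomial time a special polyhedron
$P_\Phi$ with $2m$ vertices, all of whose regions have at least three sides,
such that
\begin{enumerate}
\item if $\Phi$ is satisfiable, then $\fr(P_\Phi)=0$; and
\item some assignment violates at most $3D\,\fr(P_\Phi)$ clauses.
\end{enumerate}
\end{lemma}

\begin{proof}
For each clause $C$, take two vertices $C^-$ and $C^+$ joined by a \emph{clause
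edge}. At each of them, label the other three half-edges by the variables of
$C$. Call the wing between the clause edge and the half-edge labeled $x$ the
\emph{$x$-wing}. Along the clause edge, match the two $x$-wings for each $x$.
This gives a strand through $C$ for each variable of $C$. Direct it from $C^-$
to $C^+$ if the variable is unnegated in $C$, and the other way if it is
negated.

For each variable $x$, order its clauses cyclically. Join the half-edge where
each of its strands ends to the half-edge where the next one begins, and call
the new edges \emph{wires}. The wires form a trivalent graph $H$ without loops.

Give $H$ the structure of an oriented ribbon graph. If two vertices are joined
by more than one wire, choose the cyclic orders at them so that one of these
wires is followed by the same wire at both ends. Such pairs of vertices are
disjoint, so this is possible, and it ensures that no boundary component has
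length two. Along each wire, match the $x$-wings with each other, and match the
other two wings as the sides of the ribbon.

This defines $P_\Phi$. It has one region for each variable, with at least four
sides, and one for each boundary component of the ribbon graph, with at least
three sides.

An orientation of the region of $x$ is a truth value for $x$. The branching
condition along a clause edge says exactly that the clause is satisfied. If we
orient the remaining regions using the orientation of the ribbon graph, the
condition holds along every wire, because the two sides of a ribbon run in
opposite directions. This proves (1).

Now let $A$ be a branchable set omitting $\fr(P_\Phi)$ vertices. The regions of
all but at most $3\,\fr(P_\Phi)$ variables pass only through vertices of $A$.
These regions are coherently oriented, which gives truth values to their
variables. Every clause involving only such variables is satisfied. This
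proves (2).
\end{proof}

\begin{example}
The formula
\[ (x,y,z),\quad(\bar x,y,z),\quad(x,\bar y,z),\quad(x,y,\bar z) \]
is not satisfiable. So $P_\Phi$ has eight vertices and no branching. For any
gleams of absolute value at least $L$, we obtain a closed hyperbolic 3-manifold
with $\shc(M)=8<\bsc(M)=\smc(M)$.
\end{example}

\begin{theorem}
\label{thm:hard}
There is $\kappa'>0$ such that, given a triangulated closed orientable
hyperbolic $3$-manifold $M$ and the number $n=\shc(M)$, it is NP-hard to
distinguish the case $\smc(M)=n$ from the case
$\smc(M)\geqslant(1+\kappa')n$.
\end{theorem}

\begin{proof}
We use the following standard fact. There are $D$ and $\varepsilon>0$ such
that, for formulas as in Lemma~\ref{lem:formula}, it is NP-hard to distinguish
satisfiable ones from those in which every assignment violates at least
$\varepsilon m$ clauses.

For completeness we recall the reduction. The PCP theorem \cite{ALMSS98} gives
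such a gap for 3SAT. Replace each disjunction $a\vee b\vee c$ by the clauses
$(a,b,z)$ and $(\bar z,c,o)$, where $z$ is new and $o$ is common to all
disjunctions. Bound the number of occurrences by the expander construction of
Papadimitriou--Yannakakis \cite{PY91}, expressing each equality $x=y$ by the
clauses $(x,\bar y,z)$ and $(x,\bar y,\bar z)$ with $z$ new. Connect the
components of the incidence graph by clauses $(x,x',z)$ with $z$ new, and
finally write every clause twice. Each step preserves satisfiability and
changes the gap by a bounded factor.

Given such a formula $\Phi$, equip $P_\Phi$ with gleams between $L$ and $L+1$,
and let $M$ be the resulting manifold. Each block needs a bounded number of
tetrahedra, and the solid torus filling $T_R$ needs $O(k(R))$. So a
triangulation of $M$ can be computed in polynomial time. By
Theorem~\ref{thm:minimal}, $M$ is hyperbolic and $\shc(M)=n=2m$.

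If $\Phi$ is satisfiable, then $\smc(M)=n$. If every assignment violates at
least $\varepsilon m$ clauses, then $\fr(P_\Phi)\geqslant\varepsilon n/(6D)$ by
Lemma~\ref{lem:formula}. Theorem~\ref{thm:gap} then gives
$\smc(M)\geqslant(1+\kappa')n$ with $\kappa'=\varepsilon/(6DK)$.
\end{proof}

\end{document}
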